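\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\sS}{\mathsf S}
\newcommand{\st}{\mathfrak t}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks

\title[Sharp thresholds for SQG with random noise]{Surface quasi-geostrophic equations forced by random noise: sharp thresholds for prescribed energy and non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

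\begin{abstract}
We study the momentum surface quasi-geostrophic equations with dissipation $\La^\gamma$ and additive or linear multiplicative noise. For $\frac12<\beta<\min\{1,2-\gamma\}$, every initial datum of H\"older exponent larger than $\beta$ has global, probabilistically strong $C_tC^\beta_x$ solutions with infinitely many different laws. The regularity required of the additive noise is optimal up to the endpoint. The energy can be any positive deterministic $C^1$ function, up to a stopping time, if $\beta<\frac45$, and we prove that this fails at $\beta=\frac45$. Once the noise is factored out, the energy can be prescribed up to the Onsager exponent $1$. In the class $C_t\dot H^{1/2}_x$ we prescribe the energy for every $\gamma<\frac52$, whereas solutions are unique for $\gamma>\frac52$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Physical Motivation}
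The surface quasi-geostrophic (SQG) equation describes buoyancy on the boundary of a rapidly rotating stratified fluid. It is also a standard two-dimensional analogue of the three-dimensional Euler equations \cite{CMT}. A random force represents effects that the model does not resolve, and one may hope that it singles out one statistical evolution. Convex integration shows that this hope fails for rough solutions, whose energy can even be made deterministic. The aim of this paper is to find the regularity and the strength of dissipation at which these phenomena stop.

\subsection{Model Equations and Previous Works}
Let $\T^2=\R^2/(2\pi\Z)^2$ carry the normalized measure, and let $\La=(-\Delta)^{1/2}$. For a mean-zero, divergence-free field $v$ and $u=\La v$, we consider
\begin{align}
dv+[(u\cdot\nabla)v-(\nabla v)^Tu+\nabla p+\nu\La^\gamma v]\,dt&=dB,\label{add}\\
dv+[(u\cdot\nabla)v-(\nabla v)^Tu+\nabla p+\nu\La^\gamma v]\,dt&=v\,dB.\label{mult}
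\end{align}
Here $\gamma>0$ and $\nu\in\{0,1\}$; when $\nu=0$ we put $\gamma=1$. The scalar $\theta=-\nabla^\perp\cdot v$ solves the usual SQG equation with noise. The \emph{energy}, or Hamiltonian, is $\|v\|^2_{\dot H^{1/2}}$.

In \eqref{mult}, $B$ is a real Brownian motion. In \eqref{add}, $B=\sum_kg_kW_k$, where the $W_k$ are independent Brownian motions and the $g_k$ are mean-zero, divergence-free and square summable in some Sobolev space. We write $\Delta_N$ for the Littlewood--Paley projections and $\cC^s=B^s_{\infty,\infty}$, which is the H\"older space $C^s$ for non-integer $s>0$. We measure the regularity of the additive noise by
\begin{equation}\label{noise}
\sup_{N}\ \sup_{x\in\T^2}\ N^{2\sigma}\sum_k|\Delta_Ng_k(x)|^2<\infty .
\end{equation}
By Bernstein's inequality, \eqref{noise} holds if $\sum_k\|g_k\|^2_{H^{1+\sigma}}<\infty$.

A \emph{solution} is an adapted, weakly continuous process, locally bounded in $\dot H^{1/2}$, that satisfies the time-integrated equation in distributions. The nonlinear term is defined by its continuous extension to $\dot H^{1/2}$; see \eqref{Qext}. This is the notion used in \cite{BSV,WY}. A solution is \emph{probabilistically strong} if it is adapted to the augmented filtration of $B$.

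We first recall the deterministic results. Buckmaster, Shkoller and Vicol \cite{BSV} prescribed the energy of $\cC^\beta$ solutions for $\frac12<\beta<\frac45$ and $\gamma<2-\beta$; see also \cite{IM,CKL}. For $\nu=0$ the energy is conserved if $\theta\in L^3_{t,x}$ \cite{IV}. Dai, Giri and Radu \cite{DGR} and Isett and Looi \cite{IL} constructed non-conservative inviscid solutions for all $\beta<1$, using the Newton--Nash iteration of Giri and Radu \cite{GR}. Du, Li and Ye \cite{DLY} added control of the energy to that iteration for the Euler equations. Intermittent constructions give inviscid SQG solutions with $\theta\in C_tL^{4/3+}$ \cite{BJN}, and stationary solutions for $\gamma\le2$ that lie below the energy space \cite{GiR}.

For \eqref{add} and \eqref{mult}, non-uniqueness in law was proved by Yamazaki \cite{Y1,Y2}. Rough additive noise was treated in \cite{HLZZ,BLW}, where $v$ has regularity about $\frac12$. Onsager-type theorems for the stochastic Euler equations appear in \cite{LLZ,LZ}.

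The closest work is that of Walker and Yamazaki \cite{WY}, which follows the approach of \cite{HZZ} to the Navier--Stokes equations. For $\gamma<\frac32$ they prescribe the energy of solutions in $C([0,\st];\cC^{1/2+\iota})$, where $\iota>0$ is small and $\st$ is a stopping time. Their initial datum is produced by the construction, and their continuation beyond $\st$ is probabilistically weak. In the additive case they need $\st\le1$ and $\sum_k\|g_k\|^2_{H^s}<\infty$ for some $s>\frac74$.

\subsection{Statement of Main Results}
Fix $T>0$, $0<\underline e\le\bar e$ and $\tilde e\ge0$. We call $e\in C^1([0,T])$ \emph{admissible} if $\underline e\le e\le\bar e$ and $|e'|\le\tilde e$. Initial data are always mean-zero and divergence-free.

\begin{theorem}\label{T1}
Suppose that
\begin{equation}\label{range}
\tfrac12<\beta<\alpha<1,\qquad\gamma\le2-\alpha,
\end{equation}
and that \eqref{noise} holds with $\sigma>\frac32\alpha-1$. Let $Z$ solve $dZ+\La^{2-\alpha}Z\,dt=dB$ with $Z(0)=0$. Let $\mathcal E$ be either of the quantities
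\[
\text{\rm(a)}\ \ \mathcal E=\|v-Z\|^2_{\dot H^{1/2}},\qquad\text{\rm(b)}\ \ \mathcal E=\|v\|^2_{\dot H^{1/2}},\ \text{ provided }\alpha<\tfrac45 .
\]
\begin{enumerate}
\item There are a constant $C$ and a stopping time $\st$, with $0<\st\le T$ a.s., that have the following property. For every admissible $e$, \eqref{add} has a probabilistically strong solution $v\in C([0,\infty);\cC^\beta)$ with deterministic initial datum such that
\[
\|v(t)\|_{\cC^\beta}\le C,\qquad\mathcal E(t)=e(t)\qquad\text{for all }t\in[0,\st].
\]
If two admissible functions agree on $[0,t]$, then the solutions agree on $[0,t\wedge\st]$. If $\underline e,\bar e,\tilde e$ are multiplied by a common factor that tends to infinity, then $\mathbf P(\st=T)\to1$.
\item Let $v^{\rm in}\in\cC^\alpha$, $t_*\in(0,T)$ and $\mathfrak p<1$. For every sufficiently large $E$ there is a stopping time $\st\le T$ with $\mathbf P(\st=T)\ge\mathfrak p$ that has the following property. For every admissible $e$, \eqref{add} has a probabilistically strong solution $v\in C([0,\infty);\cC^\beta)$ with $v(0)=v^{\rm in}$ and $\mathcal E=Ee$ on $[t_*,\st]$. These solutions have infinitely many different laws on $[0,T]$.
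\end{enumerate}
\end{theorem}

For the multiplicative noise we put $\Upsilon(t)=e^{B(t)-t/2}$.

\begin{theorem}\label{T2}
Under \eqref{range}, the conclusions of Theorem \ref{T1} hold for \eqref{mult}, with {\rm(a)} replaced by $\mathcal E=\Upsilon^{-2}\|v\|^2_{\dot H^{1/2}}$ and {\rm(b)} unchanged. In part {\rm(1)}, $\mathbf P(\st=T)$ can be made arbitrarily close to $1$ without changing $\underline e,\bar e,\tilde e$.
\end{theorem}

The next result covers the rest of the physical range $\gamma\le2$, and more.

\begin{theorem}\label{T3}
Let $\nu=1$, $\frac32\le\gamma<\frac52$ and $s>\frac12$. For \eqref{add}, suppose that $\sum_k\|g_k\|^2_{H^\sigma}<\infty$ for some $\sigma>\frac{1-\gamma}2$. Then there is $\iota>0$ such that parts {\rm(1)} and {\rm(2)} of Theorem \ref{T1} hold for both \eqref{add} and \eqref{mult} with $\mathcal E=\|v\|^2_{\dot H^{1/2}}$ and the following changes. The datum $v^{\rm in}$ lies in $H^s$, the solutions lie in $C([0,\infty);\dot H^{1/2})$, and the bound on $[0,\st]$ is in $H^{1/2+\iota}$.
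\end{theorem}

None of the thresholds in these theorems can be improved. In the additive case we write $\mathfrak M_t=\int_0^t\langle v,dB\rangle_{\dot H^{1/2}}$.

\begin{theorem}\label{T4}
Consider solutions on $[0,\st]$, where $\st$ is a bounded stopping time and $\mathbf P(\st>0)>0$.
\begin{enumerate}
\item Path-wise uniqueness holds for \eqref{add} and \eqref{mult} in $L^\infty_t\cC^\beta$ if $\frac12<\beta<1$ and $\gamma>2-\beta$. It holds in $L^\infty_t\dot H^{1/2}$ if $\gamma>\frac52$.
\item Let $\frac12<\beta<1$ and $\gamma\le2-\beta$. If \eqref{add} has a solution in $L^\infty_t\cC^\beta$, then \eqref{noise} holds with $\sigma=\frac32\beta-1$.
\item Let $\gamma\le\frac65$ and $v\in L^\infty_t\cC^{4/5}$. Suppose that $v$ solves \eqref{add} with $0<\sum_k\|g_k\|^2_{H^1}<\infty$, or that $v$ solves \eqref{mult} with $v(0)\ne0$. Then $\|v\|^2_{\dot H^{1/2}}\notin C^{1/2}([0,\st])$ a.s.\ on $\{\st>0\}$.
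\item Let $v\in L^\infty_t\cC^\beta$ with $\beta>1$. If $v$ solves \eqref{add} and $\sum_k\|g_k\|^2_{\dot H^{1/2}}<\infty$, then
\begin{equation}\label{balance}
\|v(t)\|^2_{\dot H^{1/2}}+2\nu\int_0^t\|\La^{\gamma/2}v\|^2_{\dot H^{1/2}}ds-2\mathfrak M_t-t\sum_k\|g_k\|^2_{\dot H^{1/2}}
\end{equation}
is constant in time. If $v$ solves \eqref{mult}, the same holds with $v$ replaced by $\Upsilon^{-1}v$ and the last two terms omitted.
\end{enumerate}
\end{theorem}

\begin{remark}
Under the hypotheses of \cite{WY}, a deterministic energy can therefore be prescribed in $\cC^\beta$ for all $\frac12<\beta<\min\{\frac45,2-\gamma\}$, and the construction of \cite{WY} cannot be extended to any larger $\beta$. The number $\frac45$ also occurs in \cite{BSV}, as a limitation of the method. Here it is a true obstruction. The anomalous part of the energy has H\"older exponent $\frac{2\beta-1}{2-\beta}$ in time, as in Isett's theorem for the Euler equations \cite{I13}. It can cancel a Brownian martingale only if this exponent is below $\frac12$.

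The noise $\La^\delta\xi$ in the equation for $\theta$, with $\xi$ a space-time white noise, has $\sigma=-\delta$. It is allowed when $\beta<\frac23(1-\delta)$. As $\beta\downarrow\frac12$ this gives the range $\delta<\frac14$ of \cite{HLZZ}.
\end{remark}

\begin{remark}
The stopping time in Theorem \ref{T1} (1)(b) cannot be removed. If the energy had a deterministic bound on $[0,T]$, then by \eqref{Qext} each Fourier coefficient of $B(T)$ would be a bounded Gaussian variable, and so $B=0$.
\end{remark}

\begin{remark}
The Onsager-critical iteration in Section \ref{S3} has no Newton steps and never differentiates the stress in time. We integrate the error over one short time interval and remove the result during the next one. This feedback uses only the past, so adaptedness is automatic and initial data are preserved.

Several ingredients are borrowed. The separation of wave directions in time comes from \cite{GR,CL}. Cancellation of a stress through time averages is used there and in \cite{BJN}. The curved cutoffs come from \cite{BDSV}, the use of two directions and Riesz-type operators from \cite{CKL}, and Lemma \ref{Lmicro} is a version of the microlocal lemmas of \cite{IV,IM}. That advective derivatives are dispensable for SQG was observed in \cite{BHP}. The auxiliary dissipation in the definition of $Z$ follows \cite{HLZZ,WY}, and restarting at stopping times follows \cite{HZZ}. Section \ref{S5} adapts the intermittent waves and temporal corrector of \cite{BV,LQ}.
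\end{remark}

\begin{remark}
We do not decide the endpoints $\beta=1$, $\beta=2-\gamma$, $\sigma=\frac32\beta-1$ and $\gamma=\frac52$. Nor do we decide uniqueness when $1<\beta<2-\gamma$. We do not revisit the results of \cite{WY} on Markov selections.
\end{remark}

Section \ref{S2} collects the tools. Sections \ref{S3}--\ref{S6} prove Theorems \ref{T1}--\ref{T4} in order. The lemmas of Section \ref{S2} are proved in the Appendix.

\section{Preliminaries}\label{S2}

\subsection{Notations}
Let $\chi$ be smooth, radial and non-increasing, with $\chi=1$ for $|k|\le1$ and $\chi=0$ for $|k|\ge2$. Let $P_{\le K}$ have symbol $\chi(k/K)$. For $N\in\{1,2,4,\dots\}$ and $\la\in\mathbb N$, put
\[
\Delta_N=P_{\le N}-P_{\le N/2},\qquad P_{\approx\la}=P_{\le2\la}-P_{\le\la/4},\qquad\|G\|_{\cC^s}=\sup_NN^s\|\Delta_NG\|_\infty .
\]
A function has \emph{degree} at most $K$ if its frequencies satisfy $|k|\le K$. We write $[\,\cdot\,]_{\kappa,X}$ for the $\kappa$-H\"older seminorm in time with values in $X$. Homogeneous multipliers are set to zero at the origin.

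We use the following standard facts \cite[Chapter 2]{BCD}. A smooth homogeneous multiplier of order $s$, localized to frequencies $|k|\approx N$, has a kernel of $L^1$ norm $\lesssim N^s$. Hence an order-zero multiplier composed with $P_{\le K}$ has norm $\lesssim\log K$ on every $L^p$. The localized kernels of $e^{-t\La^\gamma}$ and $e^{-t\La^\gamma}-1$ have $L^1$ norms
\begin{equation}\label{heat}
\lesssim e^{-ctN^\gamma}\qquad\text{and}\qquad\lesssim\min\{1,tN^\gamma\},
\end{equation}
respectively.

\subsection{Operators and Probabilistic Elements}
We work with the mean-zero stream function $\psi$, so that $v=\nabla^\perp\psi$ and $\theta=\La^2\psi$. The stream functions of $B,Z,g_k,v^{\rm in}$ are $\tilde B,\tilde Z,\tilde g_k,\psi^{\rm in}$. Let $\cH=\dot H^{3/2}$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ without subscripts refer to $\cH$, so the energy is $\|\psi\|^2$. If $F$ has degree at most $K\le\infty$, then
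\begin{equation}\label{pair}
|\langle F,G\rangle|\lesssim\|F\|_{\cC^s}\|G\|_{\cC^{s'}}\sum_{N\le2K}N^{3-s-s'} .
\end{equation}
Taking the curl turns \eqref{add} and \eqref{mult} into
\[
d\psi+[Q(\psi,\psi)+\nu\La^\gamma\psi]\,dt=d\tilde B\quad\text{or}\quad\psi\,dB,
\]
where
\[
Q(F,G)=\tfrac12\La^{-2}\big(\nabla^\perp\La F\cdot\nabla\La^2G+\nabla^\perp\La G\cdot\nabla\La^2F\big).
\]
For smooth $F$ we have $\langle F,Q(F,F)\rangle=0$. With $m=k+l$, the symbol of $Q$ is
\[
\frac{(k^\perp\cdot l)\,|k||l|\,(|k|-|l|)}{2|m|^2}=-\frac{m^\perp\cdot\mathsf s(k,l)m}{2|m|^2},\qquad\mathsf s(k,l)=\frac{|k||l|}{2(|k|+|l|)}(k-l)\otimes(k-l).
\]
It is bounded by $\frac12|k||l|\min\{|k|,|l|\}$. Thus $Q$ extends continuously to $\cH\times\cH$, and
\begin{equation}\label{Qext}
\sup_m|\widehat{Q(F,G)}(m)|\le\|F\|\,\|G\| .
\end{equation}
Let $\sS$ be the matrix-valued bilinear operator with symbol $\mathsf s$. For a matrix field $A$, define $\widehat{\cM A}(m)=-m^\perp\cdot\hat A(m)m/(2|m|^2)$. Then
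\begin{equation}\label{QS}
Q=\cM\sS,\qquad\|F\|^2=\fint\operatorname{tr}\sS(F,F)\,dx .
\end{equation}
For $\xi\ne0$ put $\hat\xi=\xi/|\xi|$ and $M_\xi G=\cM(G\,\hat\xi\otimes\hat\xi)$. Then
\begin{equation}\label{Mxi}
M_\xi=\frac{\Delta^{-1}(\xi\cdot\nabla)(\xi^\perp\cdot\nabla)}{2|\xi|^2},\qquad M_{\xi^\perp}=-M_\xi,\qquad16\big(M_{(1,0)}^2+M_{(1,1)}^2\big)=\mathrm{Id},
\end{equation}
where the last identity holds on mean-zero functions.

\begin{lemma}\label{Lbil}
If $F,G$ have degree at most $K\ge2$ and $p\in\{2,\infty\}$, then
\begin{align}
\|Q(F,G)\|_{L^{p/2}}&\lesssim(\log K)^3K\,\|F\|_{L^p}\|\La^2G\|_{L^p},\label{Q1}\\
\|Q(F,G)\|_{L^1}&\lesssim(\log K)^3\|F\|\,\|G\| .\label{Q2}
\end{align}
If $s,s'<2$ and $s+s'>3$, then for all $F,G$,
\begin{equation}\label{Q3}
\|Q(F,G)\|_{\cC^{s+s'-3}}\lesssim\|F\|_{\cC^s}\|G\|_{\cC^{s'}} .
\end{equation}
\end{lemma}

\begin{lemma}\label{Lmicro}
Let $p\in\{2,\infty\}$ and $\la\in\mathbb N$. Let $a_i$ be at most four real functions with disjoint supports. Let $\phi_i-\xi_i\cdot x$ be periodic for some $\xi_i\in\Z^2$. Assume
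\[
\tfrac12\le|\nabla\phi_i|\le2,\qquad\|\nabla^2\phi_i\|_\infty\le\Xi,\qquad\|a_i\|_{L^p}\le H,\qquad\|\nabla a_i\|_{L^p}\le\Xi H .
\]
Put $n_i=\nabla\phi_i/|\nabla\phi_i|$ and
\begin{equation}\label{wave}
\tilde w=\sqrt2\sum_i\frac{a_i\cos(\la\phi_i)}{(\la|\nabla\phi_i|)^{3/2}},\qquad w=P_{\approx\la}\tilde w .
\end{equation}
Then $\|\sS(w,w)-\sum_ia_i^2\,n_i\otimes n_i\|_{L^{p/2}}\lesssim H^2\,\Xi/\la$.
\end{lemma}

\begin{lemma}\label{Ltr}
If $G$ has degree at most $\la/16$ and $u=\nabla^\perp\La G$, then
\[
\|2Q(G,P_{\approx\la}F)-P_{\approx\la}(u\cdot\nabla F)\|_\infty\lesssim\big(\|\nabla u\|_\infty+\|\nabla\La^2G\|_\infty\big)\|F\|_\infty .
\]
\end{lemma}

\begin{lemma}\label{LOU}
Let $\gamma'>0$, and let $Z$ solve $dZ+\La^{\gamma'}Z\,dt=dB$ with $Z(0)=0$. Let $0\le\kappa<\frac12$ and $s<\sigma+\gamma'(\frac12-\kappa)$. Under \eqref{noise}, a.s.\ $Z\in C^\kappa_{\rm loc}([0,\infty);\cC^s)$. If instead $\sum_k\|g_k\|^2_{H^\sigma}<\infty$, the same holds with $H^s$ in place of $\cC^s$.
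\end{lemma}

\section{Proof of Theorem \ref{T1}}\label{S3}

\subsection{Setup}
Both types of noise lead to the equation
\begin{equation}\label{rpde}
\partial_ty+\Upsilon\,Q(y+z,y+z)+\nu\La^\gamma y=f,\qquad y(0)=0,
\end{equation}
which we solve path by path. In this section $\Upsilon$ is any positive function of time. The \emph{data} are $\Upsilon,z,f$, a field $\zeta$, and a target energy $e$. They are continuous on $[0,\infty)$, and $z,f,\zeta$ take values in the mean-zero distributions. A map from data to solutions is \emph{causal} if $y|_{[0,t]}$ is a Borel function of the data on $[0,t]$, for every $t$.

\begin{proposition}\label{Pmain}
Assume \eqref{range} and put $\kappa=\frac{2\alpha-1}{2-\alpha}$. For each $\Theta\ge2$ there are $c,C>0$ such that the following holds for every $E\ge1/\Theta$. If
\begin{gather}
\Theta^{-1}\le\Upsilon\le\Theta,\qquad E\le e\le\Theta E,\qquad[e]_{\kappa,\R}\le\Theta E,\label{d1}\\
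\sup_t\big(\|z\|_{\cC^{1+\alpha}}+\|\zeta\|_{\cC^{1+\alpha}}+\|f\|_{\cC^{2\alpha-1}}\big)+[\zeta]_{\kappa,\cC^{2-\alpha}}\le c\sqrt E,\label{d2}
\end{gather}
then \eqref{rpde} has a solution $y\in C([0,\infty);\cC^{1+\beta})$ with
\[
\sup_t\|y\|_{\cC^{1+\beta}}\le C\sqrt E,\qquad\|y(t)+\zeta(t)\|^2=e(t)\quad\text{for }t\ge1/\Theta .
\]
For fixed $\Theta$ and $E$, the solution depends causally on the data.
\end{proposition}

Since $\beta$ may be increased slightly, it suffices to obtain the conclusion in $\cC^{1+\beta'}$ for all $\beta'<\beta$.

\subsubsection{Choice of Parameters}
Let $a$ be an integer that is large in terms of $\alpha,\beta,\gamma,\Theta$. Put
\begin{gather*}
\ep=\frac{1-\beta}4,\qquad b=1+\frac{\alpha-\beta}5<1+\ep,\qquad\la_0=a,\qquad\la_{q+1}=\lceil\la_q^b\rceil,\\
L_q=\frac{\la_{q+1}}{\la_q},\qquad r_q=\la_{q+1}^{1-2\beta},\qquad\tau_q=\la_q^{\beta-2}L_q^{-2\ep},\qquad T_q=3\sum_{j<q}\tau_j\le1 .
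\end{gather*}

\subsubsection{Rescaling}\label{Sresc}
Take $c=\la_1^{-1}$ and $U=(E/2r_0)^{1/2}$. For large $a$ we have $U\ge\Theta^2$. Use $s(t)=U\int_0^t\Upsilon$ as the new time, and replace
\[
(y,z,\zeta,e,f,\nu)\quad\text{by}\quad\Big(\frac yU,\frac zU,\frac\zeta U,\frac e{U^2},\frac f{U^2\Upsilon},\frac\nu{U\Upsilon}\Big).
\]
This change is causal. Since $s'\ge\Theta$, the time change does not increase H\"older seminorms, and $s(1/\Theta)\ge1$. We may therefore assume that $\Upsilon=1$, that $\nu=\nu(t)\in[0,1]$ is continuous, and that
\begin{equation}\label{norm}
2r_0\le e\le2\Theta r_0,\qquad[e]_{\kappa,\R}\le1,\qquad\text{the left side of \eqref{d2} is at most }\la_1^{-1}.
\end{equation}
We must then attain the energy for $t\ge1$.

\subsection{Inductive Hypothesis}
Put $z_q=P_{\le\la_q}z$ and $f_q=P_{\le\la_q}f$. For a mean-zero $y_q$ that is $C^1$ in time and satisfies $y_q(0)=0$, define the stress $R_q$ and the energy gap $G_q$ by
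\begin{equation}\label{relax}
\partial_ty_q+Q(y_q+z_q,y_q+z_q)+\nu\La^\gamma y_q=f_q+R_q,\qquad G_q=e-\|y_q+\zeta\|^2 .
\end{equation}
We require that $y_q$ be causal, have degree at most $4\la_q$, and satisfy
\begin{subequations}\label{H}
\begin{align}
\|y_q(t)\|_{\cC^{1+\beta}}&\le\log\la_q&&(t\ge0),\label{Ha}\\
\|R_q(t)\|_\infty&\le L_q^{-2\ep}r_q&&(t\ge0),\label{Hb}\\
r_q\le G_q(t)&\le2\Theta r_q&&(t\ge T_q).\label{Hc}
\end{align}
\end{subequations}
In particular, $R_q$ has degree at most $8\la_q$.

\subsection{Base Step $q=0$}
Take $y_0=0$. By \eqref{norm} and \eqref{Q3}, $\|R_0\|_\infty\lesssim\la_1^{-1}$, while $L_0^{-2\ep}r_0\ge\la_1^{-1+6\ep}$. Also $\|\zeta\|^2\lesssim\la_1^{-2}$. Hence \eqref{H} holds for large $a$.

\subsection{Main Iteration: Step $q\to q+1$}

\begin{proposition}\label{Pstep}
If $a$ is large and $y_q$ satisfies the inductive hypothesis, then there is $y_{q+1}$ that satisfies it at level $q+1$, with
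\begin{equation}\label{cauchy}
\|y_{q+1}-y_q\|_{\cC^s}\lesssim\la_q^{s-1-\beta}\qquad(1<s\le1+\beta).
\end{equation}
\end{proposition}

We abbreviate $\mu=\la_q$, $\la=\la_{q+1}$, $L=L_q$, $\tau=\tau_q$, $r=r_q$ and $r'=r_{q+1}$. We also set
\[
K=\mu L^\ep,\qquad\varrho=L^{-\ep}r,\qquad\eta=rL^{1-2\beta-5\ep},\qquad t_j=j\tau .
\]
We write $X\lessapprox Y$ if $X\le C(\log\la)^CY$ with $C$ independent of $q$ and $a$. Any positive power of $L$ absorbs such factors when $a$ is large. The choice of $b$ gives $L^4\le\mu^{\alpha-\beta}$ and $L_{q+1}\lesssim L^b$. Therefore
\begin{equation}\label{eta}
L^2\mu^{1-\alpha-\beta}\le\eta\lesssim L^{-2\ep}\,L_{q+1}^{-2\ep}r' .
\end{equation}
So it will be enough to bound every error by $\lessapprox\eta$.

With $J=\lceil2/\ep\rceil$, define
\[
\nn G=\sum_{n\le J}\mu^{-n}\|\nabla^nG\|_\infty .
\]
This norm is translation invariant and satisfies
\begin{equation}\label{tail}
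\nn{FG}\lesssim\nn F\,\nn G,\qquad\|\Delta_NG\|_\infty\lesssim\min\{1,(\mu/N)^J\}\,\nn G .
\end{equation}
By \eqref{Ha}, every smooth homogeneous multiplier of order $s\ge2$ maps $y_q$ to a function of sup norm $\lessapprox\mu^{s-1-\beta}$.

The gap $G_q$ need not be differentiable in time, so we average its rough part over the past. Put
\[
\mathfrak e=e-2\langle y_q,\zeta\rangle-\|\zeta\|^2,\qquad G^\circ(t)=\frac1\tau\int_{t-\tau}^t\mathfrak e(s)\,ds-\|y_q(t)\|^2\quad(t\ge\tau).
\]

\begin{lemma}\label{Lgap}
We have $\|\partial_ty_q\|_{\cC^{2\beta-1}}\lessapprox1$. For $t\ge\tau$, we have $|G^\circ-G_q|\lessapprox\eta$ and $|\partial_tG^\circ|\lessapprox r/\tau$.
\end{lemma}

\begin{proof}
Write $\partial_ty_q=R_q-Q(y_q,y_q)+g$, where
\[
g=f_q-\nu\La^\gamma y_q-2Q(y_q,z_q)-Q(z_q,z_q).
\]
By \eqref{Q3} and $\gamma\le2-\alpha$, we have $\|g\|_{\cC^{\alpha+\beta-1}}\lessapprox1$. The first claim follows from \eqref{Q3} and $\mu^{2\beta-1}r\le1$. Since $\langle y_q,Q(y_q,y_q)\rangle=0$, \eqref{pair} and \eqref{eta} give
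\[
\big|\partial_t\|y_q\|^2\big|\lessapprox\mu^{2-\beta}r+\mu^{3-2\beta-\alpha}\lesssim\mu^{2-\beta}r\le r/\tau .
\]
Now let $|t-s|\le\tau$. Since $\tau^\kappa\le\mu^{1-2\alpha}$, we have $|e(t)-e(s)|\le\mu^{1-2\alpha}$. Moreover,
\begin{align*}
|\langle y_q(t)-y_q(s),\zeta(t)\rangle|&\lessapprox\tau\mu^{3-2\beta-\alpha}\le\mu^{1-\alpha-\beta},\\
|\langle y_q(s),\zeta(t)-\zeta(s)\rangle|&\lessapprox\mu^{\alpha-\beta}\tau^\kappa\le\mu^{1-\alpha-\beta},\\
\big|\|\zeta(t)\|^2-\|\zeta(s)\|^2\big|&\lesssim\sum_{N\le\mu}\tau^\kappa+\sum_{N>\mu}N^{1-2\alpha}\lessapprox\mu^{1-2\alpha}.
\end{align*}
Thus $|\mathfrak e(t)-\mathfrak e(s)|\lessapprox\eta$, and the remaining claims follow.
\end{proof}

\subsubsection{Construction of Solution at Step $q+1$}
\emph{Cutoffs.} Choose smooth $\omega_0,\omega_1,\omega_2\ge0$ on $\R$ as follows. The functions $\omega_1$ and $\omega_2$ are supported in $(0.35,0.45)$ and $(0.55,0.65)$, and $\int\omega_1^2=\int\omega_2^2=1$. The function $\omega_0$ is positive exactly on $(0.7,1.3)$. Define
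\begin{gather*}
\Gamma_i(s,x_1)=\omega_i(s-\tfrac14\sin x_1)\quad(i=1,2),\\
\Gamma_0(s,x_1)=\frac{\omega_0(s-\frac14\sin x_1)}{\big(\sum_{j\in\Z}\fint\omega_0^2(s-j-\frac14\sin x_1')\,dx_1'\big)^{1/2}} .
\end{gather*}
The denominator is periodic in $s$. It is positive because $\frac14\sin x_1'$ sweeps an interval of length $\frac12>0.4$.

The functions $\Gamma_i(\cdot-j,\cdot)$, for $i\in\{0,1,2\}$ and $j\in\Z$, have pairwise disjoint supports. In the variable $s$, $\Gamma_1$ and $\Gamma_2$ are supported in $(0,1)$, and $\Gamma_0$ in $(0,2)$. Finally,
\begin{equation}\label{cut}
\int_0^1\Gamma_i^2(s,x_1)\,ds=1\quad(i=1,2),\qquad\sum_{j\in\Z}\fint\Gamma_0^2(s-j,x_1)\,dx_1=1 .
\end{equation}
The waves with $i=1,2$ will remove the stress. Those with $i=0$ will fill the energy gap.

\emph{Phases.} Let $u=\nabla^\perp\La y_q$. On $[t_j,t_{j+2}]$, solve
\[
\partial_t\Phi_j+u\cdot\nabla\Phi_j=0,\qquad\Phi_j(t_j,x)=x .
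\]
We have $\tau\|\nabla u\|_\infty\lessapprox L^{-2\ep}$. Whenever $2\tau\|\nabla u\|_\infty\le1$, the standard transport estimate \cite[Proposition D.1]{BDIS} gives $\|\nabla^n(\Phi_j-x)\|_\infty\lesssim_n\tau\|\nabla^nu\|_\infty$ for $n\ge1$, with norms of $u$ taken over space and time. Put
\[
\xi_0=\xi_1=(1,0),\qquad\xi_2=(1,1),\qquad\phi_{i,j}=\xi_i\cdot\Phi_j,\qquad n_{i,j}=\nabla\phi_{i,j}/|\nabla\phi_{i,j}| .
\]
The transport estimate and the chain rule give
\begin{equation}\label{phase}
\nn{\nabla\phi_{i,j}-\xi_i}+\nn{n_{i,j}\otimes n_{i,j}-\hat\xi_i\otimes\hat\xi_i}\lessapprox L^{-2\ep}.
\end{equation}

\emph{The feedback system.} Let $P=P_{\le K}$ and $j_0=\lceil T_q/\tau\rceil+1$. We define a low-frequency corrector $h$ and squared amplitudes $A_{i,j}$, $j\ge0$, by
\begin{subequations}\label{fb}
\begin{align}
A_{i,j}&=\Gamma_i^2(t/\tau-j,x_1)\,\big(\varrho+16M_{\xi_i}\bar F_j\big)\qquad(i=1,2),\label{fba}\\
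A_{0,j}&=\Gamma_0^2(t/\tau-j,x_1)\,\rho(t)\quad(j\ge j_0),\qquad A_{0,j}=0\quad(j<j_0),\\
\rho&=G^\circ-2r'-2\langle y_q,h\rangle-\sum_{i=1,2}\sum_j\fint A_{i,j}\,dx\qquad(t\ge t_{j_0}),\label{fbc}\\
\Sigma&=\sum_{i,j}A_{i,j}\,n_{i,j}\otimes n_{i,j},\qquad\Sigma^0=\sum_{i,j}A_{i,j}\,\hat\xi_i\otimes\hat\xi_i,\\
F&=R_q+2Q(y_q,h)+P_{\le2K}\cM(\Sigma-\Sigma^0),\\
\bar F_j&=-\frac1\tau\int_{t_{j-1}}^{t_j}F\,dt\quad(j\ge1),\qquad\bar F_0=0,\\
\partial_th&=-P\big(F+\cM\Sigma^0\big),\qquad h(0)=0 .\label{fbg}
\end{align}
\end{subequations}
On $[t_j,t_{j+1}]$ the function $\bar F_j$ is already known. There, \eqref{fbg} is an affine ordinary differential equation with continuous coefficients on the mean-zero trigonometric polynomials of degree at most $2K$. Hence \eqref{fb} has a unique global solution. It is causal, and $h$ is $C^1$ in time. The functions $F$ and $\bar F_j$ have mean zero and degree at most $4K$.

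\subsubsection{Perturbative Estimates}

\begin{proposition}\label{Pfb}
We have
\[
\nn F\lessapprox L^{-2\ep}r,\qquad\nn{\partial_th}\lessapprox\varrho,\qquad\nn h\lessapprox\tau\varrho,\qquad\nn\Sigma\lessapprox r .
\]
Moreover, $A_{i,j}=a_{i,j}^2$, where the $a_{i,j}\ge0$ are $C^1$ and satisfy
\begin{equation}\label{amp}
|a_{i,j}|+\mu^{-1}|\nabla a_{i,j}|\lesssim r^{1/2},\qquad|\partial_ta_{i,j}|\lessapprox\tau^{-1}r^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{Mxi}, $M_{\xi_0}$ annihilates functions of $x_1$ alone. Hence on $[t_j,t_{j+1}]$,
\[
\cM\Sigma^0=M_{\xi_1}A_{1,j}+M_{\xi_2}A_{2,j} .
\]
Then \eqref{cut} and \eqref{Mxi} give $\int_{t_j}^{t_{j+1}}\cM\Sigma^0\,dt=\tau\bar F_j$. Integrating \eqref{fbg}, we get $h(t_{j+1})-h(t_j)=\tau P(\bar F_{j+1}-\bar F_j)$. Therefore
\begin{equation}\label{key}
h(t_j)=\tau P\bar F_j\qquad\text{for all }j\ge0 .
\end{equation}
In other words, $h$ retains only the error of the last interval.

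Fix a finite time interval $[0,T']$, and let $X<\infty$ be the supremum of $\nn F$ over it. On this interval, \eqref{fba}, \eqref{fbg} and \eqref{key} give
\[
\nn{A_{1,j}}+\nn{A_{2,j}}+\nn{\partial_th}\lessapprox\varrho+X,\qquad\nn h\lessapprox\tau(\varrho+X).
\]
Consequently,
\[
|\langle y_q,h\rangle|\lessapprox\mu^{2-\beta}\tau(\varrho+X)=L^{-2\ep}(\varrho+X).
\]
Together with \eqref{Hc} and Lemma \ref{Lgap}, this yields $|\rho|\lessapprox r+X$.

At most four of the $A_{i,j}$ are nonzero at any time. So \eqref{phase} gives
\[
\nn{P_{\le2K}\cM(\Sigma-\Sigma^0)}\lessapprox L^{-2\ep}(r+X).
\]
By \eqref{Q1} and the Leibniz rule,
\[
\nn{Q(y_q,h)}\lessapprox K\mu^{1-\beta}\nn h\lessapprox L^{-\ep}(\varrho+X).
\]
Bernstein's inequality gives $\nn{R_q}\lesssim L^{-2\ep}r$. Adding these three bounds, we obtain
\[
X\lessapprox L^{-2\ep}r+L^{-\ep}X .
\]
The last term is absorbed, so $X\lessapprox L^{-2\ep}r$ uniformly in $T'$. The first four bounds follow.

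It also follows that $\nn{16M_{\xi_i}\bar F_j}\le\varrho/2$, which gives \eqref{amp} for $i=1,2$. For $t\ge t_{j_0}$ we have $|\rho-G_q|\le r/2$, so $\rho\approx r$. By Lemma \ref{Lgap} and \eqref{pair},
\[
|\partial_t\langle y_q,h\rangle|\lessapprox\mu^{4-2\beta}\tau\varrho+\mu^{2-\beta}\varrho\lesssim r/\tau .
\]
Hence $|\partial_t\rho|\lessapprox r/\tau$, which gives \eqref{amp} for $i=0$.
\end{proof}

Define $\tilde w$ and $w$ by \eqref{wave}, with amplitudes $a_{i,j}$ and phases $\phi_{i,j}$. Set
\[
y_{q+1}=y_q+h+w .
\]
This function is causal and $C^1$ in time. It vanishes at $t=0$ and has degree at most $4\la$. Since $\tau\varrho\le L^{-3\ep}\mu^{-1-\beta}$, we have
\begin{equation}\label{sizes}
\nn h\le\mu^{-1-\beta},\qquad\|\tilde w\|_\infty+\|w\|_\infty\lesssim\la^{-3/2}r^{1/2}=\la^{-1-\beta}.
\end{equation}
With \eqref{tail}, this proves \eqref{cauchy}. Taking $s=1+\beta$ there proves \eqref{Ha} at level $q+1$, because $\log L$ is large. Lemma \ref{Lmicro}, with $p=\infty$ and $\Xi\approx\mu$, gives
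\begin{equation}\label{osc}
\|\sS(w,w)-\Sigma\|_\infty\lesssim rL^{-1}=rL^{1-2\beta-8\ep}\le\eta .
\end{equation}

\subsubsection{Stress Decomposition Estimates}
Equation \eqref{fbg} can be rewritten as
\[
\partial_th=-R_q-2PQ(y_q,h)-P\cM\Sigma .
\]
Subtracting \eqref{relax} at levels $q$ and $q+1$ therefore gives $R_{q+1}=R_T+R_O+R_C+R_N+R_Z$, where
\begin{align*}
R_T&=\partial_tw+2Q(y_q,w),\\
R_O&=P_{\le8\la}\cM\big(\sS(w,w)-\Sigma\big),\\
R_C&=2(1-P)Q(y_q,h)+(P_{\le8\la}-P)\cM\Sigma,\\
R_N&=Q(h,h)+2Q(w,h),\\
R_Z&=2Q(h+w,z_{q+1})+Q(z_{q+1}-z_q,2y_q+z_q+z_{q+1})\\
&\qquad+\nu\La^\gamma(h+w)-(f_{q+1}-f_q).
\end{align*}

\emph{Transport error.} The operator $\partial_t+u\cdot\nabla$ annihilates $\phi_{i,j}$, and it maps $\nabla\phi_{i,j}$ to $-(\nabla u)^T\nabla\phi_{i,j}$. Since $\mu\|u\|_\infty+\|\nabla u\|_\infty\le\tau^{-1}$, \eqref{amp} gives
\[
\|(\partial_t+u\cdot\nabla)\tilde w\|_\infty\lessapprox\tau^{-1}\la^{-1-\beta}.
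\]
By Lemma \ref{Ltr},
\[
\|R_T\|_\infty\lessapprox\tau^{-1}\la^{-1-\beta}=rL^{\beta-2+2\ep}=rL^{1-2\beta-10\ep}\le\eta .
\]

\emph{Oscillation and cutoff errors.} By \eqref{osc}, $\|R_O\|_\infty\lessapprox\eta$. We have $\nn{Q(y_q,h)}+\nn\Sigma\lessapprox r$. Summing \eqref{tail} over $N\ge K/2$ gives
\[
\|R_C\|_\infty\lessapprox L^{-\ep J}r\le L^{-2}r\le\eta .
\]

\emph{Nonlinear error.} By \eqref{Q1} and $\|\La^2h\|_\infty\lessapprox\mu^2\tau\varrho$,
\[
\|R_N\|_\infty\lessapprox K\mu^2(\tau\varrho)^2+\la^{-\beta}\mu^2\tau\varrho=rL^{1-2\beta-5\ep}+rL^{1-2\beta-7\ep}\lesssim\eta .
\]

\emph{Noise and dissipation.} By \eqref{Q1}, \eqref{sizes} and $\gamma\le2-\alpha$,
\[
\|R_Z\|_\infty\lessapprox\la^{2-\alpha}\mu^{-1-\beta}+\la^{2-\beta}\mu^{-1-\alpha}+\mu^{1-2\alpha}\lesssim L^2\mu^{1-\alpha-\beta}\le\eta .
\]
In view of \eqref{eta}, these estimates prove \eqref{Hb} at level $q+1$.

\subsubsection{Control of the Energy}
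Let $t\ge T_{q+1}$. Then $t\ge t_{j_0+1}$, so \eqref{cut} gives $\sum_j\fint A_{0,j}\,dx=\rho$. By \eqref{QS}, \eqref{osc} and \eqref{fbc},
\[
\|w\|^2=\sum_{i,j}\fint A_{i,j}\,dx+O(\eta)=G^\circ-2r'-2\langle y_q,h\rangle+O(\eta).
\]
The frequencies of $w$ are disjoint from those of $y_q$ and $h$. Hence
\[
G_{q+1}-2r'=G_q-G^\circ-\|h\|^2-2\langle h+w,\zeta\rangle+O(\eta).
\]
Here $\|h\|^2\lessapprox\mu^3(\tau\varrho)^2\le\eta$ and $|\langle h+w,\zeta\rangle|\lesssim\la^{2-\alpha}\mu^{-1-\beta}\le\eta$. With Lemma \ref{Lgap} and \eqref{eta}, we conclude that $|G_{q+1}-2r'|\le r'$. This proves \eqref{Hc} at level $q+1$, and completes the proof of Proposition \ref{Pstep}.

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{Pmain}]
By \eqref{cauchy}, $y_q$ converges in $\cC^{1+\beta'}$, uniformly in time, for every $\beta'<\beta$. The limit $y$ is bounded independently of the data. Since $R_q\to0$, \eqref{Qext} shows that $y$ solves the equation. By \eqref{Hc}, it has the required energy for $t\ge1$.

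Every operation in the construction depends continuously on the data and uses only the past. Hence $y$ is causal. It remains only to undo the rescaling.
\end{proof}

\begin{lemma}\label{Lext}
Assume \eqref{range}. Let $\Upsilon>0$, $z$ and $f$ be adapted data that satisfy
\[
\Upsilon+\Upsilon^{-1}+\|z\|_{\cC^{1+\alpha}}+\|f\|_{\cC^{2\alpha-1}}\le\mathcal K(t)
\]
for a continuous, non-decreasing, adapted process $\mathcal K$. Let $y$ be an adapted solution of the equation in \eqref{rpde} on $[0,\st]$. Suppose that $\st$, $\mathcal K(\st)$ and $\sup_{[0,\st]}\|y\|_{\cC^{1+\beta_0}}$ have deterministic bounds, for some $\beta_0\in(\beta,\alpha)$. Then $y$ extends to an adapted solution in $C([0,\infty);\cC^{1+\beta})$.
\end{lemma}

\begin{proof}
Choose $\beta_0>\beta_1>\dots>\beta$ and a constant $C_0\ge\st+\mathcal K(\st)$. Put $\st_0=\st$ and
\[
\st_n=\inf\{t:t+\mathcal K(t)\ge C_0+n\}\qquad(n\ge1),
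\]
so that $\st_n\uparrow\infty$. Suppose that $y$ has been defined up to $\st_n$, with a deterministic bound in $\cC^{1+\beta_n}$. Let $\hat y(t)=e^{-(t-\st_n)\nu\La^\gamma}y(\st_n)$.

We apply Proposition \ref{Pmain} with $(\beta_n,\beta_{n+1})$ in place of $(\alpha,\beta)$, and with $\zeta=0$ and $e\equiv E$. The remaining data are $\Upsilon$, $z+\hat y$ and $f$, started at $\st_n$ and stopped at $\st_{n+1}$. The hypotheses hold for sufficiently large deterministic $\Theta$ and $E$.

Adding $\hat y$ to the resulting solution continues $y$ to $\st_{n+1}$, with a deterministic bound in $\cC^{1+\beta_{n+1}}$. The continuation is adapted by causality. It is continuous in $\cC^{1+\beta}$ by interpolation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let
\[
z^{\rm in}=e^{-t\La^{2-\alpha}}\psi^{\rm in},\qquad z=\tilde Z+z^{\rm in},\qquad f=(\La^{2-\alpha}-\nu\La^\gamma)z,\qquad\Upsilon=1 .
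\]
Then $\psi=y+z$ solves \eqref{add} whenever $y$ solves the equation in \eqref{rpde}. Take $\zeta=z^{\rm in}$ in case (a) and $\zeta=z$ in case (b), so that $\mathcal E=\|y+\zeta\|^2$. Define
\[
\mathcal Z(t)=\sup_{[0,t]}\|\tilde Z\|_{\cC^{1+\alpha}}\quad\text{in case (a)}.
\]
In case (b), add to this the seminorm $[\tilde Z]_{\kappa,\cC^{2-\alpha}}$ taken over $[0,t]$; here $\kappa<\frac12$ because $\alpha<\frac45$.

Since $\sigma>\frac32\alpha-1$, Lemma \ref{LOU} applies with slightly better exponents than these. Hence $\mathcal Z$ is finite and continuous, and $\mathcal Z(0)=0$. Stop $z,f,\zeta$ at a time $t$. By \eqref{heat} and $\kappa(2-\alpha)=2\alpha-1$, the left side of \eqref{d2} is then at most $C_1(\mathcal Z(t)+\|\psi^{\rm in}\|_{\cC^{1+\alpha}})$. We extend $e$ by constants outside $[0,T]$, and we use Proposition \ref{Pmain} with some $\beta_0\in(\beta,\alpha)$ in place of $\beta$.

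(1) Take $\psi^{\rm in}=0$, $E=\underline e$, $\Theta=\max\{2,1/\underline e,(\bar e+\tilde e)/\underline e\}$, and
\[
\st=T\wedge\inf\{t:C_1\mathcal Z(t)\ge c\sqrt{\underline e}\,\}>0 .
\]
Stop the data at $\st$, and extend $z,f,\zeta$ by zero to $[-1,0]$. Apply Proposition \ref{Pmain} with initial time $-1$. The energy is then attained on $[0,\st]$.

By causality, $y$ is adapted, $y(0)$ is deterministic, and energies that agree up to a time give solutions that agree up to that time. Lemma \ref{Lext} makes the solution global. Finally, multiplying $\underline e,\bar e,\tilde e$ by a large factor leaves $\Theta$, and hence $c$, unchanged once $\underline e\ge\frac12$. So $\mathbf P(\st=T)\to1$.

(2) Take $\Theta=\max\{2,1/t_*,(\bar e+\tilde e)/\underline e\}$ and
\[
\st=T\wedge\inf\{t:2C_1\mathcal Z(t)\ge c\sqrt{E\underline e}\,\}.
\]
For large $E$ we have $\mathbf P(\st=T)\ge\mathfrak p$ and $2C_1\|\psi^{\rm in}\|_{\cC^{1+\alpha}}\le c\sqrt{E\underline e}$. Apply Proposition \ref{Pmain} from time $0$, with target $Ee$ and with $E\underline e$ in place of $E$. Then apply Lemma \ref{Lext}.

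On $\{\st=T\}$ we have $\|\psi(T)\|\ge\sqrt{E\underline e}-\|\tilde Z(T)\|$. Taking $\mathfrak p>0$, the laws of $\|\psi(T)\|$ therefore do not form a tight family as $E\to\infty$. So there are infinitely many of them.
\end{proof}

\begin{remark}[Time regularity]
By \eqref{Q3}, $\partial_ty$ is bounded in $\cC^{2\beta-1}$. Hence
\[
\|\nabla y(t)-\nabla y(s)\|_\infty\lesssim\sum_N\min\{N^{-\beta},|t-s|N^{2-2\beta}\}\lesssim|t-s|^{\beta/(2-\beta)}.
\]
With Lemma \ref{LOU}, this gives $v\in C^\vartheta_tC_x$ for all $\vartheta<\min\{\frac12,\frac\beta{2-\beta}\}$. This range includes exponents above $\frac13$, as in \cite{WY}. The bound on $[0,\st]$ is deterministic if the corresponding norm of $Z$ is included in $\mathcal Z$.
\end{remark}

\begin{remark}[Anomalous dissipation]
Let $\nu=0$ and $\sum_k\|g_k\|^2_{H^{3/2}}<\infty$. Then every $\beta<1$ is allowed, and $\tilde Z\in C_tH^3$ by Lemma \ref{LOU}. Use part (1)(a) with $e'<0$ on $[0,T]$. By It\^o's product rule, the quantity \eqref{balance} has time derivative
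\[
e'+2\langle\partial_ty,\tilde Z\rangle-2\langle\psi,\La^{2-\alpha}\tilde Z\rangle\le e'+C\|\tilde Z\|_{H^3}\qquad\text{on }[0,\st].
\]
So \eqref{balance} is strictly decreasing up to a positive stopping time. This is the SQG counterpart of the energy inequalities in \cite{LLZ,LZ}.
\end{remark}

\section{Proof of Theorem \ref{T2}}\label{S4}
Let $\Upsilon=e^{B-t/2}$, $z=\zeta=e^{-t\nu\La^\gamma}\psi^{\rm in}$ and $f=0$. Since $d\Upsilon=\Upsilon\,dB$, the process $\psi=\Upsilon(y+z)$ solves \eqref{mult} whenever $y$ solves the equation in \eqref{rpde}. Its energy is $\Upsilon^2\|y+\zeta\|^2$. So the target in Proposition \ref{Pmain} is $e$ in case (a) and $\Upsilon^{-2}e$ in case (b). In part (2) it is also multiplied by $E$.

Let $\st$ be the minimum of $T$ and the first time at which $\sup_{[0,t]}|B|$ reaches a level $C_2$. In case (b), add to this supremum the $\kappa$-H\"older seminorm of $B$ on $[0,t]$, which is finite and continuous because $\kappa<\frac12$. Then $\st>0$, and $\mathbf P(\st=T)\to1$ as $C_2\to\infty$.

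The data stopped at $\st$ satisfy \eqref{d1} with deterministic constants. In part (2), $\Theta\ge1/t_*$ can be chosen independently of $E\ge1$. By \eqref{heat} and $\kappa\gamma\le2\alpha-1$, the left side of \eqref{d2} is $\lesssim\|\psi^{\rm in}\|_{\cC^{1+\alpha}}$.

For part (1) we take $\psi^{\rm in}=0$ and start at time $-1$, with $\Upsilon=1$ on $[-1,0]$. Then \eqref{d2} is trivial. For part (2) we start at time $0$, and \eqref{d2} holds for large $E$. In both parts, Proposition \ref{Pmain} and Lemma \ref{Lext} conclude the proof as before. \qed

\section{Proof of Theorem \ref{T3}}\label{S5}

\subsection{Setup and Inductive Hypothesis}

\begin{proposition}\label{Psob}
Let $\nu=1$, $\frac32\le\gamma<\frac52$ and $0<\alpha<\frac12$. There is $\iota\in(0,\alpha)$ such that the conclusion of Proposition \ref{Pmain} holds with $f=0$, $\kappa=\alpha$, the space $H^{3/2+\iota}$ in place of $\cC^{1+\beta}$, and \eqref{d2} replaced by
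\[
\sup_t\big(\|z\|_{H^{3/2+\alpha}}+\|\zeta\|_{H^{3/2+\alpha}}\big)+[\zeta]_{\alpha,\cH}\le c\sqrt E .
\]
\end{proposition}

We choose new parameters. Let $b$ be a large integer, fixed below in terms of $\gamma$, and let $a$ be a much larger integer. Put
\[
\ep=\tfrac13(\tfrac52-\gamma),\qquad\iota=\frac\alpha{16b^2},\qquad\la_q=a^{b^q},\qquad r_q=\la_{q+1}^{-4\iota},\qquad T_q=3\sum_{j<q}\la_j^{-5}.
\]
We rescale as in Section \ref{Sresc}, and we define $z_q,R_q,G_q$ as in \eqref{relax}. We require that $y_q$ be causal and $C^1$ in time, vanish at $t=0$, have degree at most $16\la_q$, and satisfy
\begin{equation}\label{HS}
\|y_q\|\le\sum_{1\le j\le q}\la_j^{-\iota},\qquad\|R_q\|_{L^1}\le r_q^2,\qquad r_q\le G_q\le2\Theta r_q\ \text{ for }t\ge T_q .
\end{equation}
By \eqref{Q2} and \eqref{norm}, this holds for $y_0=0$.

\subsection{Main Iteration: Step $q\to q+1$}
We keep the abbreviations $\mu,\la,r,r'$ and the symbol $\lessapprox$. Now $\la=\mu^b$, $r^2\ge\mu^{-1}$ and $r'^2=\mu^{-\alpha/2}$. We write $X\lesssim_*Y$ if $X\le\mu^{C_*}Y$ for large $a$, where $C_*$ is an absolute constant. The integer $b$ is chosen so large that $X\lesssim_*\la^{-\ep/2}$ implies $X\le\mu^{-1}$ in each of the estimates below.

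\subsubsection{Construction of Solution at Step $q+1$}
Let $\ell=\mu^{-5}$, and let $\varphi_\ell$ be a standard mollifier supported in $(\ell,2\ell)$. Extend $R_q$ by zero to negative times, and put
\[
\bar R=\varphi_\ell*_tR_q,\qquad\bar G=\varphi_\ell*_tG_q\quad(t\ge2\ell),\qquad h=\int_0^t(\bar R-R_q)\,ds .
\]
Then $\bar R=0$ on $[0,\ell]$ and $\|h\|_{L^1}\le2\ell$. By \eqref{relax} and \eqref{Q2}, $\|\partial_ty_q\|_{L^1}\lessapprox\mu$. Bernstein's inequality then gives $\|\partial_ty_q\|\le\mu^4$. It follows that
\begin{equation}\label{hS}
\|h\|+\|\La^\gamma h\|_{L^1}\lesssim\mu^{-1},\qquad|\bar G-G_q|\lesssim\mu^{-\alpha}.
\end{equation}

\emph{Amplitudes.} Let $\xi$ range over $(1,0),(0,1),(1,1),(-1,1)$. By \eqref{Mxi}, $\sum_\xi M_\xi=0$ and $8\sum_\xi M_\xi^2=\mathrm{Id}$. Let $\chi_0$ be smooth and non-decreasing, with $\chi_0=0$ on $(-\infty,0]$ and $\chi_0=1$ on $[1,\infty)$. Define
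\begin{gather*}
d_\xi=-8M_\xi\bar R,\qquad\varrho=2\Big(r^4+\sum_\xi d_\xi^2\Big)^{1/2},\\
a_\xi=\chi_0\Big(\frac t\ell\Big)\Big[\varrho+d_\xi+\chi_0\Big(\frac{t-T_q-2\ell}\ell\Big)\Big(\frac{\bar G-2r'}4-\fint\varrho\,dx\Big)\Big]^{1/2}.
\end{gather*}
Since $\fint\varrho\,dx\lessapprox r^2$, the quantity in square brackets is at least $r^2$. Hence $a_\xi$, $\nabla a_\xi$, $\nabla^2a_\xi$ and $\partial_ta_\xi$ are all $\lesssim_*1$ in sup norm. Moreover,
\begin{equation}\label{aS}
\sum_\xi M_\xi a_\xi^2=-\bar R,\qquad\fint a_\xi^2\,dx\lesssim r,\qquad\sum_\xi\fint a_\xi^2\,dx=\bar G-2r'\ \text{ for }t\ge T_{q+1}.
\end{equation}

\emph{Envelopes.} Put
\[
\varsigma=\lceil\la^\ep\rceil,\qquad\delta=\la^{2\ep-1},\qquad V=\la^{3/2-2\ep}.
\]
Let $\Psi$ be the periodization of a fixed bump function rescaled to radius $\delta$, normalized so that $\fint\Psi^2=1$. For $\xi\ne\xi'$, a line of direction $(\xi-\xi')^\perp$ is a closed curve in $\T^2$. So we can fix points $p_\xi$ such that $p_\xi-p_{\xi'}+\R(\xi-\xi')^\perp$ stays at positive distance from $2\pi\Z^2$ for all $\xi\ne\xi'$. For large $a$, the functions
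\[
\Psi_\xi(t,x)=\Psi\big(\varsigma(x-Vt\xi^\perp)-p_\xi\big)
\]
then have disjoint supports. They satisfy
\begin{equation}\label{blob}
\partial_t\Psi_\xi=-V\xi^\perp\cdot\nabla\Psi_\xi,\qquad\|\nabla^n\Psi_\xi\|_{L^p}\lesssim\la^{n(1-\ep)}\delta^{2/p-1}\quad(n=0,1).
\end{equation}
Since $\Psi_\xi$ is $2\pi/\varsigma$-periodic and $\nabla\Delta^{-1}$ is bounded on $L^1$, we also have
\begin{equation}\label{anti}
\Psi_\xi^2-1=\operatorname{div}Y_\xi\qquad\text{with}\qquad\|Y_\xi\|_{L^1}\lesssim\la^{-\ep}.
\end{equation}

\emph{Perturbation.} Define $w$ by \eqref{wave}, with amplitudes $a_\xi\Psi_\xi$ and phases $\xi\cdot x$. Let $P=P_{\le8\la}$ and $\mathcal N_\xi=\Delta^{-1}(\xi\cdot\nabla)/(2|\xi|^2)$, so that $M_\xi=\mathcal N_\xi\,\xi^\perp\cdot\nabla$. Set
\[
w^c=V^{-1}P\sum_\xi\mathcal N_\xi\big(a_\xi^2\Psi_\xi^2\big),\qquad y_{q+1}=y_q+h+w+w^c .
\]
This function is causal, vanishes at $t=0$, and has degree at most $16\la$.

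\subsubsection{Perturbative Estimates}
Let $O=\sS(w,w)-\sum_\xi a_\xi^2\Psi_\xi^2\,\hat\xi\otimes\hat\xi$. Lemma \ref{Lmicro} with $p=2$, together with \eqref{QS} and \eqref{anti}, gives
\begin{equation}\label{wS}
\|O\|_{L^1}+\Big|\|w\|^2-\sum_\xi\fint a_\xi^2\,dx\Big|\lesssim_*\la^{-\ep}.
\end{equation}
In particular, $\|w\|\lesssim r^{1/2}$. From \eqref{blob} we obtain
\begin{align*}
\|\partial_tw\|_{L^1}&\lesssim_*\la^{-3/2}V\la^{1-\ep}\delta=\la^{-\ep},\\
\|\La^\gamma w\|_{L^1}+\|\La^\gamma w^c\|_{L^1}&\lesssim_*\la^{\gamma-3/2}\delta+V^{-1}\la^{\gamma-1}=2\la^{-\ep},\\
\|w^c\|\lesssim V^{-1}\sum_\xi\|a_\xi^2\Psi_\xi^2\|_{H^{1/2}}&\lesssim_*V^{-1}\la^{(1-\ep)/2}\delta^{-1}=\la^{-\ep/2}.
\end{align*}
Thus $\|y_{q+1}-y_q\|\lesssim\la^{-2\iota}$. This proves the first bound in \eqref{HS} at level $q+1$. It also gives $\|y_{q+1}-y_q\|_{H^{3/2+\iota}}\lesssim\la^{-\iota}$.

\subsubsection{Stress Decomposition Estimates}
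Put $d=h+w^c+z_{q+1}-z_q$, so that $\|d\|\lesssim\mu^{-\alpha}$. Since $R_q+\partial_th=\bar R$,
\begin{align*}
R_{q+1}={}&\big[\bar R+\partial_tw^c+Q(w,w)\big]+\partial_tw+\nu\La^\gamma(h+w+w^c)\\
&+2Q(w,y_q+z_q)+Q\big(2(y_q+z_q+w)+d,\,d\big).
\end{align*}
By \eqref{aS} and \eqref{blob}, the bracket equals
\[
P\cM O+P\sum_\xi\mathcal N_\xi\Big[(\Psi_\xi^2-1)\,\xi^\perp\cdot\nabla a_\xi^2+V^{-1}\Psi_\xi^2\,\partial_ta_\xi^2\Big].
\]
For $g=\xi^\perp\cdot\nabla a_\xi^2$, write $(\Psi_\xi^2-1)g=\operatorname{div}(gY_\xi)-Y_\xi\cdot\nabla g$. The operator $\mathcal N_\xi\operatorname{div}$ has order zero. So \eqref{anti} and \eqref{wS} bound the bracket in $L^1$ by $\lesssim_*\la^{-\ep}$.

By \eqref{Q1},
\[
\|Q(w,y_q+z_q)\|_{L^1}\lessapprox\la\,\|w\|_{L^2}\,\mu^{1/2}\lesssim_*\la^{-1/2}.
\]
By \eqref{Q2}, the last term of $R_{q+1}$ is $\lessapprox\mu^{-\alpha}$ in $L^1$. The other terms were estimated above. Altogether $\|R_{q+1}\|_{L^1}\lessapprox\mu^{-\alpha}$, so $\|R_{q+1}\|_{L^1}\le r'^2$.

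\subsubsection{Control of the Energy}
We have $\langle w,y_q\rangle=0$, $|\langle w,\zeta\rangle|\lesssim\la^{-\alpha}$ and $\|h+w^c\|\lesssim\mu^{-1}$. For $t\ge T_{q+1}$, \eqref{hS}, \eqref{aS} and \eqref{wS} therefore give
\[
G_{q+1}=G_q-\|w\|^2+O(\mu^{-\alpha})=2r'+O(\mu^{-\alpha}).
\]
This completes the induction. Passing to the limit as in Section \ref{S3} proves Proposition \ref{Psob}.

\begin{proof}[Proof of Theorem \ref{T3}]
For \eqref{add}, let $Z$ solve $dZ+\La^\gamma Z\,dt=dB$ with $Z(0)=0$. Take $z=\zeta=\tilde Z+e^{-t\La^\gamma}\psi^{\rm in}$ and $f=0$. For \eqref{mult}, take the data of Section \ref{S4}, case (b).

We have $\sigma+\frac\gamma2>\frac12$ and $s>\frac12$. So for small $\alpha$, Lemma \ref{LOU} and \eqref{heat} show that $z$ is locally bounded in $H^{3/2+\alpha}$ and locally $2\alpha$-H\"older in $\cH$. The proofs of Theorems \ref{T1} and \ref{T2} now apply, with these norms in the stopping times and with Proposition \ref{Psob} in place of Proposition \ref{Pmain}. In the proof of Lemma \ref{Lext}, each restart uses the preceding value of $\iota$ as its $\alpha$. The resulting global solution is continuous in $\cH$.
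\end{proof}

\section{Proof of Theorem \ref{T4}}\label{S6}
We put $\Upsilon=1$ for \eqref{add} and $\Upsilon=e^{B-t/2}$ for \eqref{mult}.

\subsection{Uniqueness}
In both cases of part (1) we have $\gamma>1$, so $\nu=1$. For two solutions with the same initial datum, $\delta=\Upsilon^{-1}(\psi_1-\psi_2)$ satisfies
\[
\delta(t)=-\int_0^te^{-(t-s)\La^\gamma}Q(\psi_1+\psi_2,\delta)\,ds .
\]
By \eqref{Q3} and \eqref{heat},
\[
\|e^{-t\La^\gamma}Q(F,G)\|_{\cC^{1+\beta}}\lesssim t^{-(2-\beta)/\gamma}\|F\|_{\cC^{1+\beta}}\|G\|_{\cC^{1+\beta}}.
\]
By \eqref{Qext},
\[
\|e^{-t\La^\gamma}Q(F,G)\|\lesssim\Big(\sum_m|m|^3e^{-2t|m|^\gamma}\Big)^{1/2}\|F\|\|G\|\lesssim t^{-5/(2\gamma)}\|F\|\|G\| .
\]
Under the respective hypotheses, these singularities are integrable. Hence $\delta=0$ on a short interval whose length depends only on the norms of $\psi_1,\psi_2$. Repeating the argument proves (1).

\subsection{Regularity of the Noise}
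Choose $t_0>0$, $C$, and an event of positive probability on which $\st\ge t_0$ and $\|v\|_{\cC^\beta}\le C$ on $[0,t_0]$. On this event, the equation and \eqref{Q3} give
\[
\|\Delta_NB(t)\|_\infty\lesssim N^{-\beta}+tN^{2-2\beta}\qquad(t\le t_0).
\]
Take $t=N^{\beta-2}$ with $N$ large. For each $x$, the centered Gaussian vector $\Delta_NB(t,x)$ is then $O(N^{-\beta})$ with probability bounded below independently of $N$ and $x$. So its variance satisfies
\[
N^{\beta-2}\sum_k|\Delta_Ng_k(x)|^2\lesssim N^{-2\beta}.
\]
This proves (2).

\subsection{The Exponent $4/5$}
By localization, we may assume that $\|\psi\|_{\cC^{9/5}}$ has a deterministic bound on $[0,\st]$. Let $P=P_{\le N}$. For \eqref{add}, It\^o's formula gives
\begin{equation}\label{ito}
d\|P\psi\|^2=-2\langle P^2\psi,Q(\psi,\psi)+\nu\La^\gamma\psi\rangle\,dt+\sum_k\|P\tilde g_k\|^2dt+2\,d\mathfrak M^N,
\end{equation}
where $\mathfrak M^N=\int\langle P^2\psi,d\tilde B\rangle$.

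By \eqref{Q3} and $\gamma\le\frac65$, the function $Q(\psi,\psi)+\nu\La^\gamma\psi$ is bounded in $\cC^{3/5}$. So by \eqref{pair} the drift in \eqref{ito} is $O(N^{3/5})$. Also $\|\psi\|^2-\|P\psi\|^2=O(N^{-3/5})$. By Doob's inequality,
\[
\mathbf E\sup_{[0,\st]}|\mathfrak M-\mathfrak M^N|^2\lesssim N^{-8/5}\sum_k\|g_k\|^2_{H^1}.
\]
Multiplying by $N^{6/5}$ and summing over dyadic $N$, we see that a.s.\ $\sup|\mathfrak M-\mathfrak M^N|=O(N^{-3/5})$. Thus the increment of $\|\psi\|^2-2\mathfrak M$ over $[s,t]$ is $O(N^{-3/5}+|t-s|N^{3/5})$ for all $N$. Choosing $N\approx|t-s|^{-5/6}$ gives
\[
\|\psi\|^2-2\mathfrak M\in C^{1/2}([0,\st])\qquad\text{a.s.}
\]

Consider the event on which $\st>0$ and $\|\psi\|^2\in C^{1/2}([0,\st])$. There, $\mathfrak M$ is also $C^{1/2}$. Its quadratic variation has the continuous density $\sum_k\langle\psi,\tilde g_k\rangle^2$. By the Dambis--Dubins--Schwarz theorem, $\mathfrak M$ is a Brownian motion run at this speed. By L\'evy's modulus of continuity, a Brownian path is a.s.\ not $C^{1/2}$ on any interval (see \cite{RY} for both theorems). Hence, a.s.\ on this event, $\langle\psi,\tilde g_k\rangle=0$ on $[0,\st]$ for all $k$.

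Fix $k$ with $g_k\ne0$, and put $y=\psi-\tilde B$. Since $\tilde B\in C_tH^2$,
\[
\|\Delta_N(y(t)-y(s))\|_{L^2}\lesssim\min\{N^{-9/5},|t-s|N^{-3/5}\}.
\]
Since $\tilde g_k\in H^2$, it follows that
\[
|\langle y(t)-y(s),\tilde g_k\rangle|\lesssim\sum_N\min\{N^{-4/5},|t-s|N^{2/5}\}\lesssim|t-s|^{2/3}.
\]
On our event, the non-degenerate Brownian motion $\langle\tilde B,\tilde g_k\rangle$ equals $-\langle y,\tilde g_k\rangle$. It is therefore $C^{2/3}$ on $[0,\st]$. So the event has probability zero.

For \eqref{mult}, $y=\Upsilon^{-1}\psi$ solves $\partial_ty+\Upsilon Q(y,y)+\nu\La^\gamma y=0$. The same computation, without stochastic terms, shows that $\|y\|^2\in C^{1/2}([0,\st])$. This function is positive near $t=0$. If $\|\psi\|^2=\Upsilon^2\|y\|^2$ were also $C^{1/2}$, then $B$ would be $C^{1/2}$ near $t=0$. This has probability zero, and (3) is proved.

\subsection{The Onsager Exponent}
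We follow \cite{IV}. If $\beta>1$, then $u$ and $\theta$ are bounded in $\cC^{\beta-1}$. Since $\nabla\La\psi=-u^\perp$,
\[
\langle P^2\psi,Q(\psi,\psi)\rangle=\fint\theta\,(P^2u)^\perp\cdot u\,dx\longrightarrow\fint\theta\,u^\perp\cdot u\,dx=0,
\]
uniformly in time, as $N\to\infty$. In \eqref{ito}, the dissipative term converges by monotone convergence, and $\mathfrak M^N\to\mathfrak M$ uniformly in probability. This proves (4) for \eqref{add}. For \eqref{mult}, the same argument applies to $\Upsilon^{-1}\psi$. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Lbil}]
We claim that for dyadic $N'\le N$ and every dyadic $N''$,
\begin{equation}\label{dy}
\|\Delta_{N''}Q(\Delta_NF,\Delta_{N'}G)\|_{L^{p/2}}\lesssim NN'^2\,\|\Delta_NF\|_{L^p}\|\Delta_{N'}G\|_{L^p}.
\end{equation}
If $N'\le N/8$, the output has frequency $\approx N$. The definition of $Q$ and Bernstein's inequality then give the factor $N^{-2}(N^2N'^3+N'^2N^3)\lesssim NN'^2$.

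If $N'\ge N/4$, we use $Q=\cM\sS$. The symbol $\mathsf s$ is smooth for $k,l\ne0$ and homogeneous of degree $3$. Its localization to $|k|,|l|\approx N$ therefore has a kernel of $L^1(\R^4)$ norm $\lesssim N^3$. Since $\Delta_{N''}\cM$ is uniformly bounded, \eqref{dy} follows.

For \eqref{Q1} and \eqref{Q2}, there are $O(\log^3K)$ relevant triples $(N,N',N'')$. The factor $NN'^2$ is at most a constant times $K$ times the square of either frequency. It is also at most $(NN')^{3/2}$.

For \eqref{Q3}, fix $N''$. The terms with $N'\le N/8$ have $N\approx N''$, and they sum to $O(N''^{\,3-s-s'})$ because $s,s'<2$. The other terms have $N'\approx N\gtrsim N''$, and they sum to the same bound because $s+s'>3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lmicro}]
Write $\tilde w=\la^{-3/2}\sum_{i,\pm}b_ie^{\pm i\la\phi_i}$, where $b_i=2^{-1/2}a_i|\nabla\phi_i|^{-3/2}$. Let $\mathsf k$ be the Schwartz kernel on $\R^4$ whose Fourier transform is $\mathsf s(k,l)$ times the symbols of $P_{\approx1}$ in $k$ and in $l$. Then
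\[
\sS(w,w)(x)=\la^3\iint\mathsf k(y,y')\,\tilde w(x-y/\la)\,\tilde w(x-y'/\la)\,dy\,dy' .
\]
By Taylor's formula,
\[
\big\|(b_ie^{\pm i\la\phi_i})(x-y/\la)-(b_ie^{\pm i\la\phi_i})(x)\,e^{\mp i\nabla\phi_i(x)\cdot y}\big\|_{L^p_x}\lesssim(|y|+|y|^2)\,H\,\Xi/\la .
\]
Make this replacement in one factor at a time. Up to an error $O(H^2\Xi/\la)$ in $L^{p/2}$, we obtain
\[
\sum b_ib_{i'}\,e^{i\la(\pm\phi_i\pm'\phi_{i'})}\,\mathsf s(\pm\nabla\phi_i,\pm'\nabla\phi_{i'}),
\]
where the sum is over $i,i'$ and both signs. The terms with $i\ne i'$ vanish because the supports are disjoint. The terms with equal signs vanish because $\mathsf s(k,k)=0$. Since $\mathsf s(k,-k)=|k|\,k\otimes k$, the remaining terms sum to $\sum_ia_i^2\,n_i\otimes n_i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Ltr}]
Suppose that $\mathcal T$ is convolution with a Schwartz kernel $\mathsf k$. Since $u$ is divergence-free,
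\[
[\mathcal T,u\cdot\nabla]F(x)=\int\nabla\mathsf k(y)\cdot\big(u(x-y)-u(x)\big)F(x-y)\,dy .
\]
This is bounded by $\big\||y|\nabla\mathsf k\big\|_{L^1}\|\nabla u\|_\infty\|F\|_\infty$.

Let $w=P_{\approx\la}F$. Let $\mathcal T$ be $\La^{-2}$ composed with a smooth annular cutoff at scale $\la$ that equals $1$ on $\la/8\le|k|\le8\la$. Then
\[
2Q(G,w)-P_{\approx\la}(u\cdot\nabla F)=[\mathcal T,u\cdot\nabla]\La^2w-[P_{\approx\la},u\cdot\nabla]F+\mathcal T\big(\nabla^\perp\La w\cdot\nabla\La^2G\big).
\]
The two commutators are $O(\|\nabla u\|_\infty\|F\|_\infty)$. The last term is $O(\|\nabla\La^2G\|_\infty\|F\|_\infty)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LOU}]
By \eqref{noise}, \eqref{heat} and Minkowski's inequality,
\[
\sum_k|e^{-t\La^{\gamma'}}\Delta_Ng_k(x)|^2\lesssim e^{-ctN^{\gamma'}}N^{-2\sigma}.
\]
For $t'<t$, write
\[
Z(t)-Z(t')=\int_{t'}^te^{-(t-r)\La^{\gamma'}}dB(r)+\big(e^{-(t-t')\La^{\gamma'}}-1\big)Z(t').
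\]
It\^o's isometry and \eqref{heat} give
\[
\mathbf E|\Delta_N(Z(t)-Z(t'))(x)|^2\lesssim N^{-2\sigma}\min\{t-t',N^{-\gamma'}\}.
\]
By Gaussianity and Bernstein's inequality, for $2\le p<\infty$ and $\kappa<\kappa'\le\frac12$,
\[
\big(\mathbf E\|\Delta_N(Z(t)-Z(t'))\|_\infty^p\big)^{1/p}\lesssim_pN^{\frac2p-\sigma-\gamma'(\frac12-\kappa')}\,|t-t'|^{\kappa'}.
\]
Take $\kappa'$ close to $\kappa$, and then $p$ large. Summing over $N$ and applying Kolmogorov's criterion proves the first claim. The Sobolev case is the same, with $L^2$ norms in place of pointwise values.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BLW} F. Bechtold, T. Lange, J. Wichmann, \emph{On convex integration solutions to the surface quasi-geostrophic equation driven by generic additive noise}, arXiv:2311.00670.
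\bibitem{BJN} E. Bru\`e, R. Jin, Q.-H. Nguyen, \emph{Flexibility for the SQG equation with an $L^{4/3+}$ active scalar}, arXiv:2608.16641.
\bibitem{BDIS} T. Buckmaster, C. De Lellis, P. Isett, L. Sz\'ekelyhidi Jr., \emph{Anomalous dissipation for $1/5$-H\"older Euler flows}, Ann. of Math. 182 (2015).
\bibitem{BDSV} T. Buckmaster, C. De Lellis, L. Sz\'ekelyhidi Jr., V. Vicol, \emph{Onsager's conjecture for admissible weak solutions}, Comm. Pure Appl. Math. 72 (2019).
\bibitem{BSV} T. Buckmaster, S. Shkoller, V. Vicol, \emph{Nonuniqueness of weak solutions to the SQG equation}, Comm. Pure Appl. Math. 72 (2019).
\bibitem{BV} T. Buckmaster, V. Vicol, \emph{Nonuniqueness of weak solutions to the Navier--Stokes equation}, Ann. of Math. 189 (2019).
\bibitem{BHP} A. Bulut, M. K. Huynh, S. Palasek, \emph{Non-uniqueness up to the Onsager threshold for the forced SQG equation}, arXiv:2310.12947.
\bibitem{CKL} X. Cheng, H. Kwon, D. Li, \emph{Non-uniqueness of steady-state weak solutions to the surface quasi-geostrophic equations}, Comm. Math. Phys. 388 (2021).
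\bibitem{CL} A. Cheskidov, X. Luo, \emph{Sharp nonuniqueness for the Navier--Stokes equations}, Invent. Math. 229 (2022).
\bibitem{CMT} P. Constantin, A. Majda, E. Tabak, \emph{Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar}, Nonlinearity 7 (1994).
\bibitem{DGR} M. Dai, V. Giri, R.-O. Radu, \emph{An Onsager-type theorem for SQG}, arXiv:2407.02582.
\bibitem{DLY} L. Du, X. Li, W. Ye, \emph{Dissipative solutions for 2D Onsager's conjecture}, arXiv:2506.15396.
\bibitem{GR} V. Giri, R.-O. Radu, \emph{The Onsager conjecture in 2D: a Newton--Nash iteration}, arXiv:2305.18105.
\bibitem{GiR} N. Gismondi, A. F. Radu, \emph{Intermittent solutions of the stationary 2D surface quasi-geostrophic equation}, arXiv:2510.16583.
\bibitem{HLZZ} M. Hofmanov\'a, X. Luo, R. Zhu, X. Zhu, \emph{Surface quasi-geostrophic equation perturbed by derivatives of space-time white noise}, arXiv:2308.14358.
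\bibitem{HZZ} M. Hofmanov\'a, R. Zhu, X. Zhu, \emph{Global-in-time probabilistically strong and Markov solutions to stochastic 3D Navier--Stokes equations: existence and non-uniqueness}, arXiv:2104.09889.
\bibitem{I13} P. Isett, \emph{Regularity in time along the coarse scale flow for the incompressible Euler equations}, arXiv:1307.0565.
\bibitem{IL} P. Isett, S. Looi, \emph{A proof of Onsager's conjecture for the SQG equation}, arXiv:2407.02578.
\bibitem{IM} P. Isett, A. Ma, \emph{A direct approach to nonuniqueness and failure of compactness for the SQG equation}, Nonlinearity 34 (2021).
\bibitem{IV} P. Isett, V. Vicol, \emph{H\"older continuous solutions of active scalar equations}, Ann. PDE 1 (2015).
\bibitem{LZ} Z. Liu, W. Zhong, \emph{A stochastic convex integration scheme for the intermittent Onsager theorem in two-dimensional domains}, arXiv:2608.30582.
\bibitem{LLZ} H. L\"u, L. L\"u, R. Zhu, \emph{A proof of Onsager's conjecture for the stochastic 3D Euler equations}, arXiv:2505.06915.
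\bibitem{LQ} T. Luo, P. Qu, \emph{Non-uniqueness of weak solutions to 2D hypoviscous Navier--Stokes equations}, J. Differential Equations 269 (2020).
\bibitem{RY} D. Revuz, M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.
\bibitem{WY} E. Walker, K. Yamazaki, \emph{Surface quasi-geostrophic equations forced by random noise: prescribed energy and non-unique Markov selections}, arXiv:2407.00920.
\bibitem{Y1} K. Yamazaki, \emph{Non-uniqueness in law of the two-dimensional surface quasi-geostrophic equations forced by random noise}, arXiv:2208.05673.
\bibitem{Y2} K. Yamazaki, \emph{Non-uniqueness in law of the surface quasi-geostrophic equations: the case of linear multiplicative noise}, arXiv:2312.15558.
\end{thebibliography}

\end{document}
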